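# Higher stationary reflection in $P_\kappa\lambda$ below $0^\#$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\lambda>\kappa$, the higher stationarity of $P_\kappa\lambda$ has so far been obtained only from instances of supercompactness. We force $P_\kappa\lambda$ to be $(n+1)$-stationary, for all $\lambda$ up to any prescribed bound, from a single $\Pi^1_n$-indescribable cardinal in $L$. The 2-stationarity of $P_\kappa\lambda$ is equiconsistent with a Mekler–Shelah reflection cardinal, which is weaker than a weakly compact cardinal. In contrast, for inaccessible $\kappa$, simultaneous reflection in $P_\kappa\kappa^+$ gives inner models with Woodin cardinals, and reflection for all $\lambda$ implies that $0^\#$ exists.

## 1. Introduction

Let $\kappa$ be weakly inaccessible and $A\supseteq\kappa$, and write $\kappa_x=x\cap\kappa$. A set $S\subseteq P_\kappa A$ is *0-stationary* if it is cofinal. For $n>0$, it is *$n$-stationary* if it meets $d_m(T)$ for every $m<n$ and every $m$-stationary $T$, where
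$$d_m(T)=\{x:\kappa_x\text{ is weakly inaccessible and }T\cap P_{\kappa_x}x\text{ is }m\text{-stationary in }P_{\kappa_x}x\}.$$
Reflecting two sets at a time gives *$n$-s-stationarity*. The notion of $n$-stationarity is due to Brickhill, Fuchino and Sakai [BFS]; we use the formulation of [ST]. As reported by Torres [To], they asked for its consistency strength, and whether it implies supercompactness.

**Previous results.**

- If $\kappa$ is $\lambda$-supercompact, then $P_\kappa\lambda$ is $n$-stationary for all $n$ [BFS, To, CLZ, ST]. Cody, Lambie-Hanson and Zhang [CLZ] obtain this from two-cardinal indescribability, a local form of supercompactness. These hypotheses also give simultaneous reflection.
- Benhamou and Zhang [BZ] showed that $n$-stationarity for all $n$ and $\lambda$ can hold at some $\kappa\le 2^\omega$.
- Sakai and Torres [ST] showed that strong compactness does not imply 2-stationarity for $\lambda>\kappa$.
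- Hypotheses compatible with $V=L$ were known to suffice in the one-cardinal case. If $\kappa$ is $\Pi^1_n$-indescribable, then $P_\kappa\kappa$ is $(n+1)$-stationary [To]. For ordinals, see [MS, BMS, BMM].

We show that the one-cardinal hypothesis suffices for arbitrarily large $\lambda$.

**Theorem A.** *Assume $V=L$, let $\kappa$ be Mahlo, and let $\Lambda>\kappa$ be a cardinal. There is a cofinality-preserving forcing extension with the following property. For every $n\ge1$ such that $\kappa$ is $\Pi^1_n$-indescribable in $L$, it remains so, and $P_\kappa\lambda$ is $(n+1)$-stationary for every cardinal $\lambda\in[\kappa,\Lambda]$.*

At the first level that involves stationary reflection we find the exact strength. For $B\subseteq\kappa$, let $\operatorname{Tr}(B)$ be the set of $\alpha<\kappa$ of uncountable cofinality in which $B\cap\alpha$ is stationary. A *reflection ideal* is a proper normal ideal $I$ on $\kappa$ such that $B\notin I$ implies $\operatorname{Tr}(B)\notin I$. A regular cardinal carrying one is a *reflection cardinal*. In $L$, the least reflection cardinal is below the least weakly compact cardinal [MS].

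**Theorem B.** *If $P_\kappa\lambda$ is 2-stationary for some $\lambda\geq\kappa$, then $\kappa$ is a reflection cardinal in $L$. Conversely, suppose $V=L$, $\kappa$ is a reflection cardinal, and $\Lambda>\kappa$. Then in a cofinality-preserving extension, $\kappa$ is inaccessible and $P_\kappa\lambda$ is 2-stationary for every cardinal $\lambda\in[\kappa,\Lambda]$.*

These theorems cannot be extended to simultaneous reflection, or to all $\lambda$ at once.

**Theorem C.** *Let $\kappa$ be Mahlo.*

1. *If $P_\kappa\lambda$ is 2-s-stationary, then $\square(\theta)$ fails for all regular $\theta\in[\kappa,\lambda]$. If $\lambda>\kappa$, there is therefore an inner model with a proper class of Woodin cardinals.*
2. *If $P_\kappa\nu^+$ is 2-stationary for a singular strong limit $\nu$ with $\operatorname{cf}\nu\ge\kappa$, then $\square_\nu$ fails or $2^\nu>\nu^+$. In particular, $0^\#$ exists.*
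3. *If $V=L$, then $P_\kappa\kappa^+$ is not 2-stationary.*

In the model of Theorem A, $\square_\nu$ holds for every $\nu$. So for inaccessible $\kappa<\lambda$, the $n$-stationarity of $P_\kappa\lambda$ for all $n$ implies neither 2-s-stationarity nor the existence of $0^\#$. For $n\ge2$ we do not determine the exact strength of $(n+1)$-stationarity: it lies between a reflection cardinal and a $\Pi^1_n$-indescribable cardinal.

**Method.** We force two principles which reduce higher stationarity in $P_\kappa\lambda$ to higher stationarity in the spaces $P_\kappa X$ with $|X|=\kappa$. An argument from the proof of Jensen's covering lemma shows that, as far as subsets of $\kappa$ are concerned, our iteration behaves like Cohen forcing.

The idea of destroying nonreflecting sets by a $\kappa^+$-c.c. iteration comes from Sakai [Sa] and Usuba [Us], who obtained reflection for the subsets of one specially chosen stationary set. The gluing poset is a form of Shelah's ladder uniformization. Section 7 adapts an argument of Mekler and Shelah [MS].

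## 2. Preliminaries

"Inaccessible" and "Mahlo" have their strong meanings. We call $P_\kappa A$ *$n$-stationary* if it is $n$-stationary in itself.

An $n$-stationary set is $m$-stationary for all $m\le n$, and there are no 1-stationary sets unless $\kappa$ is weakly Mahlo [To]. Also
$$d_k(d_m(T))\subseteq d_m(T)\qquad(m\le k).\tag{1}$$
For $m>0$, reflect a given set first to a point of $d_m(T)$ and then to a point of $T$. For $m=0$, first cover $u\cup\{|u|\}$ by some $y\in d_0(T)$, and then cover $u\in P_{\kappa_y}y$ by a member of $T$.

For $f:P_\kappa A\to P_\kappa A$, let
$$\operatorname{Cl}(f)=\{x:\kappa_x\text{ is inaccessible and }f[P_{\kappa_x}x]\subseteq P_{\kappa_x}x\}.$$
Covering $u\cup\{|u|\}$ in the same way shows that $d_0(\operatorname{Cl}(f))\subseteq\operatorname{Cl}(f)$. Call a set *null* if it is not 1-stationary.

**Lemma 2.1.** *Let $\kappa$ be Mahlo.*

(a) *A set is null iff it is disjoint from some $\operatorname{Cl}(f)$. The null sets form a proper normal ideal, and 1-stationarity coincides with 1-s-stationarity.*

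(b) *If $n\ge1$ and $S\triangle S'$ is null, then $S$ is $n$-stationary iff $S'$ is, and $d_n(S)\triangle d_n(S')$ is null.*

(c) *Bijections between supersets of $\kappa$ preserve $n$-stationarity, and commute with $d_n$ modulo null sets.*

(d) *Let $e:\kappa\to X\supseteq\kappa$ be a bijection and put $X_\mu=e[\mu]$. Then $S\subseteq P_\kappa X$ is 1-stationary iff $X_\mu\in S$ for stationarily many inaccessible $\mu$.*

(e) *The $n$-stationarity of $S\subseteq P_\kappa\kappa$ is $\Pi^1_n$ over $(V_\kappa,\in,S)$, uniformly for inaccessible $\kappa$.*

*Proof.* For (a) and (e), see [To, CLZ]. Part (d) follows directly from (a).

For (b), we show by induction that $S\cap\operatorname{Cl}(f)$ is $n$-stationary whenever $S$ is. It is 1-stationary by (a). If $T$ is $m$-stationary with $1\le m<n$, then so is $T\cap\operatorname{Cl}(f)$. Hence $S$ meets
$$d_m(T\cap\operatorname{Cl}(f))\subseteq d_m(T)\cap\operatorname{Cl}(f).$$
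This proves the first assertion of (b). Applying it at the points of $\operatorname{Cl}(f)$ gives the second.

Part (c) follows from (b) by induction on $n$, since a bijection $e$ satisfies $e[x]\cap\kappa=x\cap\kappa$ outside a null set. ∎

Parts (a) and (b) hold equally for the slightly different definitions in [BFS] and [To]. So only points with $\kappa_x$ inaccessible matter, and by induction these definitions agree with ours for inaccessible $\kappa$.

## 3. Reduction to sets of size $\kappa$

Let $\kappa$ be Mahlo, and let $\mathcal X$ be a family of sets $X$ with $\kappa\subseteq X\subseteq\lambda$ and $|X|=\kappa$. Write $S|X=S\cap P_\kappa X$, regarded as a subset of the space $P_\kappa X$. Then $d_m(S)|X=d_m(S|X)$. Consider the following principles.

**(Ref)** If $S\subseteq P_\kappa\lambda$ and $S|X$ is null for every $X\in\mathcal X$, then $S$ is null.

**(Glue)** Given $T_X\subseteq P_\kappa X$ for each $X\in\mathcal X$, there is $T\subseteq P_\kappa\lambda$ such that $(T|X)\triangle T_X$ is null for every $X\in\mathcal X$.

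For $f:P_\kappa\lambda\to P_\kappa\lambda$, say that $X$ is *closed under $f$* if $f[P_\kappa X]\subseteq P_\kappa X$. Define when $\mathcal Y\subseteq\mathcal X$ is *$m$-large* as follows.

- For odd $m$: for every $f$, some $X\in\mathcal Y$ is closed under $f$.
- For even $m$: for some $f$, every $X\in\mathcal X$ closed under $f$ belongs to $\mathcal Y$.

Thus $\mathcal Y$ is $m$-large iff its complement is not $(m+1)$-large. Put
$$[S]_m=\{X\in\mathcal X:S|X\text{ is }m\text{-stationary}\}.$$

**Proposition 3.1.** *Suppose that $\kappa$ is $\Pi^1_n$-indescribable, $n\geq 1$, and that (Ref) and (Glue) hold. For $1\le k\le n+1$, a set $S\subseteq P_\kappa\lambda$ is $k$-stationary iff $[S]_m$ is $m$-large for all $1\le m\le k$. In particular, $P_\kappa\lambda$ is $(n+1)$-stationary.*

*Proof.* We first note three facts about $P_\kappa X$, for $X\in\mathcal X$ and $1\le k\le n$.

(i) *If $m\le n$ and $T$ is $m$-stationary, then $d_m(T)$ is $(n+1)$-stationary. In particular, so is $P_\kappa X$.*

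By Lemma 2.1(c), we may take $X=\kappa$. By Lemma 2.1(e), indescribability reflects the $m$-stationarity of $T$ together with the $l$-stationarity of any other given set, for $l\le n$.

(ii) *If $S$ is not $(k+1)$-stationary, there is a $k$-stationary $T$ with $S\cap d_k(T)=\emptyset$.*

Take $m\le k$ and an $m$-stationary $T_0$ with $S\cap d_m(T_0)=\emptyset$. By (i) and (1), $T=d_m(T_0)$ works.

(iii) *There is $Z$ with $d_k(Z)=\emptyset$ that is $m$-stationary for $1\le m<k$.*

For $k=1$ take $Z=\emptyset$. Otherwise take $Z=P_\kappa X\setminus d_{k-1}(P_\kappa X)$. Then $d_k(Z)=\emptyset$ by the definition of $k$-stationarity. If $T$ is $l$-stationary with $l<k-1$, then any $x\in d_l(T)$ with $\kappa_x$ least belongs to $Z$. So $Z$ is $(k-1)$-stationary.

We now prove the equivalence by induction on $k$, starting with $k=1$. If $S\cap\operatorname{Cl}(f)=\emptyset$, then $S|X$ is null for all $X$ closed under $f$. Conversely, suppose $S|X$ is null for all $X$ closed under $f$. For any other $X$, the set $\operatorname{Cl}(f)|X$ is not even cofinal. So (Ref) shows that $S\cap\operatorname{Cl}(f)$, and hence $S$, is null. Taking $S=P_\kappa\lambda$, we also see that $\mathcal X$ is $m$-large for every $m$.

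Assume the equivalence for some $k\le n$. Suppose first that $[S]_m$ is $m$-large for $1\le m\le k+1$. Then $S$ is $k$-stationary. If $T$ is $k$-stationary, then the $k$-large set $[T]_k$ meets the $(k+1)$-large set $[S]_{k+1}$. For $X$ in the intersection, $S|X$ meets $d_k(T)$. So $S$ is $(k+1)$-stationary.

Conversely, suppose that $S$ is $(k+1)$-stationary but $[S]_{k+1}$ is not $(k+1)$-large. Then its complement $\mathcal Y$ is $k$-large. For $X\in\mathcal Y$, choose $T_X$ by applying (ii) to $S|X$. For all other $X$, choose $T_X$ by (iii). Glue these sets to obtain $T$.

Then $[T]_k\supseteq\mathcal Y$, and $[T]_m=\mathcal X$ for $1\le m<k$. So $T$ is $k$-stationary by the induction hypothesis. By Lemma 2.1(b), $(S\cap d_k(T))|X$ is null for every $X$. By (Ref), $S\cap d_k(T)$ is null. Hence $S\setminus d_k(T)$ is $(k+1)$-stationary, which is absurd.

The last assertion follows from (i). ∎

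## 4. A consequence of the covering argument

In this section and the next, **$\kappa$ is inaccessible and $(\kappa^+)^L=\kappa^+$.** Let $\chi$ be a sufficiently large regular cardinal.

For each cardinal $\lambda>\kappa$, fix a well-order of $H_{\lambda^+}$. For $y\subseteq\lambda$, let $K(y)\prec H_{\lambda^+}$ be the closure of $y\cup\{\kappa,\lambda\}$ under the resulting Skolem functions and under $\omega$-sequences. It is the union of the $K(a)$ for countable $a\subseteq y$. For such $a$, put $F_\lambda(a)=K(a)\cap\lambda$, a set of size at most $2^\omega$.

Call $y$ *good* if $y\cap\kappa$ is an ordinal and $F_\lambda(a)\subseteq y$ for all countable $a\subseteq y$. In that case $K(y)\cap\lambda=y$. Define
$$\mathcal G_\lambda=\{y\in P_\kappa\lambda:y\text{ is good and }\kappa_y\text{ is inaccessible}\},$$
$$\mathcal X_\lambda=\{X\subseteq\lambda:X\text{ is good},\ \kappa\subseteq X,\ |X|=\kappa\}.$$
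The set $\mathcal G_\lambda$ includes some $\operatorname{Cl}(f)$. For each $X\in\mathcal X_\lambda$, fix a bijection $e_X:\kappa\to X$, and put $X_\mu=e_X[\mu]$.

We use the standard lift-up step in the proof of Jensen's covering lemma; see [Mi, §3] and [SZ, §§8–9]. Call an elementary $\pi:L_{\bar\gamma}\to L_\gamma$ *countably complete* if the following holds for all sequences of relations $R_i\in L_{\bar\gamma}$, $i<\omega$. If there are $a_i$ with $(a_{i+1},a_i)\in\pi(R_i)$ for all $i$, then there are $b_i$ with $(b_{i+1},b_i)\in R_i$ for all $i$.

**Fact 4.1 (Jensen).** *Let $\pi:L_{\bar\gamma}\to L_\gamma$ be elementary and countably complete, where $L_\gamma$ embeds elementarily into $L_\lambda$. Let $\bar\nu$ be $\bar\gamma$ or an uncountable cardinal of $L_{\bar\gamma}$, and let $\nu=\sup\pi[\bar\nu]$.*

1. *If $\bar\nu$ is a cardinal of $L$, then so is $\nu$.*
2. *Otherwise there are $\alpha\ge\nu$, $\eta<\bar\nu$, and a partial function $h$ definable with parameters over $J_\alpha$, such that $J_\alpha$ contains no map from a smaller ordinal onto $\nu$, and*
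$$\pi[\bar\nu]=\nu\cap h\big[(\pi[\eta])^{<\omega}\big].$$

We recall how this form arises. In case 2, take the first level $J_{\bar\alpha}$, $\bar\alpha\ge\bar\nu$, whose projecta satisfy $\rho_{k+1}<\bar\nu\le\rho_k$ for some $k$. Form its degree-$k$ ultrapower $\tilde\pi:J_{\bar\alpha}\to J_\alpha$ by the extender derived from $\pi{\restriction}L_{\bar\nu}$. In case 1, form the ultrapower of $L$. Countable completeness gives well-foundedness.

If $L_{\bar\nu}$ has a largest cardinal, then $\nu$ is either $\tilde\pi(\bar\nu)$ or the height of the ultrapower. Otherwise $\nu$ is a limit of cardinals of the ultrapower. The displayed formula holds because $J_{\bar\alpha}$ is sound and $\tilde\pi$ commutes with the $r\Sigma_{k+1}$ Skolem function.

**Lemma 4.2.** *Let $M\prec H_\chi$ contain $\kappa$, $\lambda$, $F_\lambda$ and a set $Z\subseteq\lambda$ of size at most $\kappa$. Suppose that $\tau=M\cap\kappa\le\kappa$ is a cardinal. If $y\subseteq Z\cap M$ is good, then one of the following holds:*

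- *$y\in M$;*
- *$\tau<\kappa$, and $y=X\cap M$ for some $X\in\mathcal X_\lambda\cap M$ with $X\subseteq Z$.*

*Proof.* In $M$, choose $Z'\prec L_\lambda$ of size $\kappa$ including $Z\cup(\kappa+1)$. Let $e:L_\delta\to Z'$ invert its transitive collapse. Since $(\kappa^+)^L=\kappa^+$, we have $|\delta|^L=\kappa$.

Let $\sigma$ be the transitive collapse map of $M$, let $\beta$ be the height of its range, and put $\gamma=\sigma(\delta)$. Then
$$L_\beta\models\mathrm{ZF}^-+|\gamma|=\tau.\tag{2}$$
The map $j=e\circ\sigma^{-1}:L_\gamma\to L_\lambda$ is elementary, with range $Z'\cap M$.

Each element of $K(y)\cap L_\lambda$ is the $\xi$-th element of $L$ for some $\xi\in y$. So $K(y)\cap L_\lambda\subseteq Z'\cap M$. Let $\pi^*:L_{\bar\gamma}\to K(y)\cap L_\lambda$ invert the transitive collapse, and put $\pi=j^{-1}\circ\pi^*$. With $\mu=y\cap\kappa$, we have $\pi{\restriction}\mu=\mathrm{id}$ and $\pi(\mu)=\tau$.

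The map $\pi$ is countably complete. Indeed, $j$ sends a sequence of witnesses for the $\pi(R_i)$ to one for the $\pi^*(R_i)$. As $\langle\pi^*(R_i):i<\omega\rangle\in K(y)$, there is such a sequence in $K(y)$. Its preimage under $\pi^*$ is as required.

We show by induction on $\bar\nu\le\bar\gamma$ that $\pi[\bar\nu]\in L_\beta$. This is clear for $\bar\nu\le\mu$. If $L_{\bar\gamma}$ contains a surjection $f:\eta\to\bar\nu$ with $\eta<\bar\nu$, then $\pi[\bar\nu]=\pi(f)[\pi[\eta]]\in L_\beta$.

In the remaining case, Fact 4.1 applies, and $\tau<\nu\le\gamma$. By (2), $\nu$ is not a cardinal of $L_\beta$. So case 2 of the Fact holds, with $\alpha<\beta$. Since $\pi[\eta]\in L_\beta$, we obtain $\pi[\bar\nu]\in L_\beta$.

This argument also shows that no cardinal lies in $(\mu,\bar\gamma]$. Hence $|y|=|\mu|$.

Put $Y=e[\sigma^{-1}(\pi[\bar\gamma])]$. Then $Y\in M$ and $Y\cap M=y$, so $Y\subseteq Z$ by elementarity. If $\tau=\kappa$ or $|Y|<\kappa$, then $Y\subseteq M$, and $y=Y\in M$. Otherwise $|y|=\tau$, so $\mu=\tau$. By elementarity, $Y$ then includes $\kappa$ and is good. ∎

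## 5. The iteration

### The iterands

A poset is *strategically closed* if, for each $\gamma<\kappa$, the player moving at even stages (including limits) can keep a descending sequence going through stage $\gamma$. This property is preserved by iterations with supports of size $<\kappa$ [Cu]. It implies *distributivity*: the intersection of fewer than $\kappa$ dense open sets is dense.

We use three kinds of posets, defined in distributive extensions of the ground model $V$. The objects $\mathcal G_\lambda$, $\mathcal X_\lambda$ and $X_\mu$ are always those of $V$. Conditions are partial functions of size $<\kappa$ with values in $\kappa$, ordered by reverse inclusion. An ordinal $\mu$ is *closed under* such a function $s$ if $\mu\subseteq\operatorname{dom}s$ and $s[\mu]\subseteq\mu$.

**Type K.** We are given $S\subseteq\mathcal G_\lambda$ such that, for every $X\in\mathcal X_\lambda$, the set $\{\mu:X_\mu\in S\}$ is nonstationary. The domain of a condition $s$ is a subset of $[\lambda]^{\le\omega}$ closed under subsets. We require that no $y\in S$ is *$s$-closed*, meaning that $[y]^{\le\omega}\subseteq\operatorname{dom}s$ and $s$ maps $[y]^{\le\omega}$ into $y$.

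**Type U.** We are given $c_X:\kappa\to2$ for $X\in\mathcal X_\lambda$. The domain of a condition $s$ is a subset of $P_\kappa\lambda\cup(\mathcal X_\lambda\times\kappa)$, and each $s^X=s(X,\cdot)$ has an ordinal as its domain. Whenever an inaccessible $\mu$ is closed under $s^X$, we require that $s(X_\mu)$ is defined and equals $c_X(\mu)$.

**Type C** (used only in Section 7). We are given a set $S\subseteq\kappa$ of inaccessibles with $\operatorname{Tr}(S)=\emptyset$. A condition $s$ has an ordinal as its domain, and no $\mu\in S$ is closed under $s$.

In each type, any point can be added to the domain by giving sufficiently large values to the new arguments. So the generic function is total. Also $\{(\emptyset,\zeta)\}$ is a condition for every $\zeta<\kappa$.

**Lemma 5.1.** *In each of these posets, a countable union of conditions is a condition whenever it is a function. Each poset is strategically closed.*

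*Proof.* In type K, if $[y]^{\le\omega}\subseteq\bigcup_i\operatorname{dom}s_i$, then $[y]^{\le\omega}\subseteq\operatorname{dom}s_i$ for some $i$. Otherwise, choose $a_i\in[y]^{\le\omega}\setminus\operatorname{dom}s_i$; then $\bigcup_i a_i$ lies in none of the domains. This proves the first assertion for type K. For types U and C, it holds because inaccessibles have uncountable cofinality.

Fix $\gamma<\kappa$. In types U and C, the strategy is to append a value above $\gamma$ to each nonempty $s^X$, or to $s$, at every move. At a limit stage, the domain of each nonempty union has cofinality at most $\gamma$. If that domain is inaccessible, it is therefore at most $\gamma$, and is not closed under the union. So the union of the play is a condition.

In type K, let $u$ be the union of the moves before an even stage $i>0$. Choose $x_i\in P_\kappa\lambda$ including $\bigcup\operatorname{dom}u$, such that $\zeta_i=x_i\cap\kappa$ is an ordinal above $\gamma$ and above all earlier $\zeta_j$. Extend $u$ to $[x_i]^{\le\omega}$ by giving every new argument the value $\zeta_i$.

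Suppose that some $y\in S$ is closed for this function. Since $\zeta_i\notin y$, the set $y$ is $u$-closed. By the first assertion, $\operatorname{cf}i>\omega$. Also $y\subseteq\bigcup_{j<i}x_j$, while $y\not\subseteq x_j$ for each $j<i$. So for cofinally many $j<i$ of cofinality $\omega$, some countable $a\subseteq y\cap\bigcup_{l<j}x_l$ is contained in no $x_l$ with $l<j$. This $a$ received the value $\zeta_j$, so $\zeta_j\in y$. Hence $\kappa_y=\sup_{j<i}\zeta_j$ is singular, a contradiction. ∎

### Flat conditions and towers

Let $\langle P_\xi,\dot Q_\xi:\xi<\Theta\rangle$ be an iteration of such posets with supports of size $<\kappa$, and let $P=P_\Theta$. The type of $\dot Q_\xi$ and its cardinal $\lambda$ are fixed in $V$. Its other data are given by names $\dot S_\xi$ or $\dot c_{\xi,X}$. The poset $P$ is strategically closed.

A condition is *flat* if all its coordinates are check names. We identify it with a partial function $p$ on pairs $(\xi,z)$, and write $p_\xi=p(\xi,\cdot)$. Flat conditions are ordered by reverse inclusion.

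**Lemma 5.2.** *A countable union of flat conditions is a condition whenever it is a function. Flat conditions are dense, and $P$ is $\kappa^+$-c.c.*

*Proof.* The first assertion follows from Lemma 5.1 by induction on the coordinates.

Given $p^0$, use distributivity to choose $p^{k+1}\le p^k$ such that, for each $\xi$ in the support of $p^k$, the condition $p^{k+1}{\restriction}\xi$ decides $p^k(\xi)$ to be some $s^k_\xi$. Put $s_\xi=\bigcup_k s^k_\xi$. By induction on $\xi$ and Lemma 5.1, these functions form a flat lower bound.

The chain condition now follows from the $\Delta$-system lemma. ∎

From now on conditions are flat, except during the construction in Lemma 5.4. All elementary submodels of $H_\chi$ are assumed to contain the iteration, its data, and the systems of functions $F_\lambda$ and $e_X$.

A *tower* is either $\emptyset$ or a union $N=\bigcup_{k<\omega}N_k$, where
$$N_k\prec H_\chi,\qquad |N_k|=\kappa,\qquad {}^{<\kappa}N_k\subseteq N_k,\qquad N_k\in N_{k+1}.$$
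When we say that a model contains a tower, we mean that it contains such a sequence. Lemma 4.2, applied with $M=N_{k+1}$, gives
$$\lambda\in N,\quad X\in\mathcal X_\lambda,\quad X\subseteq N_k\text{ for some }k\quad\Longrightarrow\quad X\in N.\tag{3}$$
Let $p^N$ be the restriction of the function $p$ to $N$, and let $P^N=\{p\in P:\operatorname{dom}p\subseteq N\}$. Then $|P^N|\le\kappa$.

**Lemma 5.3.** *If $p\in P$, then $p^N\in P$. If $r\in P^N$ extends $p^N$, then $p\cup r\in P$.*

*Proof.* By Lemma 5.2, it suffices to show that $p^{N_k}$ is a condition. We argue by induction on $\xi$. Suppose that $\xi\in N_k$ and that $q=(p{\restriction}\xi)^{N_k}$ is a condition. Put $s=p_\xi{\restriction}N_k$. Both $q$ and $s$ belong to $N_k$.

The condition $p{\restriction}\xi$ forces $s\in\dot Q_\xi$. This is clear in types K and C. In type U, it holds because $X\in N_k$ implies $X_\mu\in N_k$ for all $\mu<\kappa$.

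If $q$ did not force $s\in\dot Q_\xi$, some $r\le q$ in $N_k\cap P_\xi$ would force the opposite. But $r\cup(p{\restriction}\xi)$ is a function, and hence a condition. This is a contradiction. ∎

Thus $P^N$ is a complete suborder of $P$, and $p\mapsto p^N$ is a projection onto it. In particular, $P^N$ is strategically closed. By the chain condition, every antichain belonging to $N$ is included in $P^N$. So if $G$ is generic and $G^N=G\cap P^N$, every subset of $V_\kappa$ in $V[G]$ lies in $V[G^N]$ for all sufficiently large towers $N$.

### Lower bounds

**Lemma 5.4.** *Let $N\subseteq N'$ be towers. Let $M\prec H_\chi$ contain both, with $|M|<\kappa$ and with $\tau=M\cap\kappa$ a cardinal. Let $g\subseteq P^{N'}\cap M$ be directed and meet every dense open subset of $P^{N'}$ belonging to $M$. Assume:*

(†) *For each $\xi\in M\cap N'$ of type C, every lower bound in $P_\xi$ of $\{p{\restriction}\xi:p\in g\}$ forces $\tau\notin\dot S_\xi$.*

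*If $r\in P^N$ extends $p^N$ for all $p\in g$, then $g\cup\{r\}$ has a lower bound in $P$.*

*Proof.* Let $s=\bigcup g$. Then $\operatorname{dom}s\subseteq M\cap N'$, and $s\cup r$ is a function. We use two consequences of genericity.

(A) *If $d\in M$ and $d\subseteq\operatorname{dom}s$, then $d\subseteq\operatorname{dom}p$ for some $p\in g$.* By distributivity, there is $p\in g$ such that each $z\in d$ lies either in $\operatorname{dom}p$ or in the domain of no extension of $p$. Since $g$ is directed, the second alternative cannot occur.

(B) *If $\xi\in M\cap N'$ and $\dot D\in M\cap N'$ is a $P_\xi$-name for a club in $\kappa$, then every lower bound of $\{p{\restriction}\xi:p\in g\}$ forces $\tau\in\dot D$.* For each $\zeta<\tau$, some maximal antichain deciding $\min(\dot D\setminus\zeta)$ lies in $M\cap N'$. So a member of $g$ decides this value to be below $\tau$.

We construct a lower bound $q$, not necessarily flat, by recursion on $\xi$. Suppose that $q{\restriction}\xi$ extends $r{\restriction}\xi$ and all $p{\restriction}\xi$ for $p\in g$. If $\xi\notin M\cap N'$, put $q(\xi)=r_\xi$. Otherwise we distinguish the three types.

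*Type K.* Put $q(\xi)=s_\xi\cup r_\xi$. By Lemma 5.1, it suffices to show that $q{\restriction}\xi\Vdash y\notin\dot S_\xi$ for every $s_\xi$-closed $y\in\mathcal G_\lambda$.

All countable subsets of such a $y$ lie in $M\cap N'$. Hence $y\subseteq M\cap N'_k$ for some $k$. Apply Lemma 4.2 with $Z=N'_k\cap\lambda$.

If $y\in M$, then by (A), $y$ is $p_\xi$-closed for some $p\in g$. So $p{\restriction}\xi$ forces $y\notin\dot S_\xi$.

Otherwise $y=X\cap M=X_\tau$ for some $X\in\mathcal X_\lambda\cap M$ with $X\subseteq N'_k$. By (3), $X\in N'$. So $M\cap N'$ contains a name for a club of $\mu$ such that $X_\mu\notin\dot S_\xi$. Now apply (B).

*Type U.* If $\tau$ is inaccessible, let $\mathcal Y$ be the set of $X$ such that $\tau$ is closed under $s_\xi^X$. Otherwise let $\mathcal Y=\emptyset$. Let $q(\xi)$ name
$$s_\xi\cup r_\xi\cup\{(X_\tau,\dot c_{\xi,X}(\tau)):X\in\mathcal Y\}.$$

We check that this is forced to be a function. The sets $X_\tau=X\cap M$, for $X\in\mathcal Y$, are pairwise distinct. They do not belong to $M$, so they are not in $\operatorname{dom}s_\xi$. Suppose $X_\tau\in\operatorname{dom}r_\xi$. Then $\xi\in N$, and $X\cap M\subseteq N_k$ for some $k$. By elementarity $X\subseteq N_k$, so $X\in N$ by (3). Therefore $s^X_\xi\subseteq r^X_\xi$, and $r{\restriction}\xi$ already forces $r_\xi(X_\tau)=\dot c_{\xi,X}(\tau)$.

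This function is forced to be a condition. The requirements at closure points of $r^X_\xi$ are met by $r$. Those at closure points $\mu<\tau$ of $s^X_\xi$ are met by members of $g$, by (A). Those at $\tau$ are met by construction.

*Type C.* Put $q(\xi)=s_\xi\cup r_\xi$. Use (A) below $\tau$, (†) at $\tau$, and Lemma 5.1.

Finally, extend $q$ to a flat condition. ∎

We shall recognize Cohen forcing by the following standard criterion.

**Lemma 5.5.** *Let $\alpha$ be inaccessible, and let $R$ be a poset of size $\alpha$ such that:*

- *intersections of fewer than $\alpha$ dense open sets are dense;*
- *every condition has $\alpha$ pairwise incompatible extensions;*
- *there are dense sets $D_p$, for $p\in R$, such that every descending sequence $\langle p_j\rangle$ of limit length $<\alpha$ with $p_{j+1}\in D_{p_j}$ has a lower bound.*

*Then $R$ is equivalent to $\operatorname{Add}(\alpha,1)$.*

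*Proof.* Enumerate $R$ as $\{r_j:j<\alpha\}$. We build refining maximal antichains $A_j$, with each member of $A_j$ either below $r_j$ or incompatible with it.

To form $A_{j+1}$, choose below each $p\in A_j$ a maximal antichain of size $\alpha$ inside $D_p$. At zero and at limit stages, choose for each branch constructed so far a maximal antichain of size $\alpha$ among its lower bounds. Lower bounds exist by the third hypothesis, and the resulting $A_j$ is maximal by the first.

Then $\bigcup_j A_j$ is dense, and is isomorphic to the set of sequences of successor length in ${}^{<\alpha}\alpha$. ∎

**Proposition 5.6.** *Suppose that $\Theta>\kappa$ is regular and that no iterand has type C. Let $G\subseteq P$ be generic.*

(a) *If the tower $N'$ contains the tower $N$, then $V[G^{N'}]$ is an $\operatorname{Add}(\kappa,1)$-extension of $V[G^N]$.*

(b) *A second-order sentence about $V_\kappa$ holds in $V[G]$ iff $\operatorname{Add}(\kappa,\kappa^+)$ forces it over $V$.*

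*Proof.* (a) We apply Lemma 5.5 in $V[G^N]$ to the quotient $R=\{p\in P^{N'}:p^N\in G^N\}$.

The posets $P^N$ and $P^{N'}$ add no sequences of length $<\kappa$, and their generic filters are ${<}\kappa$-directed. This gives the first hypothesis. For the second, take $\xi\in\Theta\cap(N'\setminus N)$ outside the support of a given condition, and assign different values to $(\xi,\emptyset)$.

For the third, fix in $V$ a continuous $\in$-chain $\langle M_i:i<\kappa\rangle$ of models as in Lemma 5.4. It covers $P^{N'}$. Let $i(p)$ be the least $i$ with $p\in M_i$. Let $D_p$ consist of the members of $R$ that lie in every dense open subset of $P^{N'}$ belonging to $M_{i(p)}$.

Suppose that $g=\langle p_j\rangle$ is a sequence as in Lemma 5.5. Then $g\in V$, and $g$ meets all dense open sets in $M=\bigcup_j M_{i(p_j)}$. Choose $r\in G^N$ below all $p_j^N$. By Lemma 5.4, the set
$$\{q^N:q\text{ is a lower bound of }g\}$$
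is dense below $r$. So some lower bound $q$ has $q^N\in G^N$. Then $q^{N'}$ is a lower bound in $R$.

(b) Let $\mathbb A=\operatorname{Add}(\kappa,\kappa^+)$. We prove the following by induction on second-order formulas $\varphi$ over $V_\kappa$, for all towers $N$ and parameters $A\in V[G^N]$:
$$V[G]\models\varphi(A)\iff\mathbb A\text{ forces }\varphi(A)\text{ over }V[G^N].$$
The set $V_\kappa$ does not change and $\mathbb A$ is homogeneous. So only the step for a second-order quantifier $\exists B\,\psi(A,B)$ needs an argument.

A witness $B\in V[G]$ lies in some $V[G^{N'}]$, where $N'$ contains $N$. The right-hand side then follows from the induction hypothesis, part (a), and $\operatorname{Add}(\kappa,1)\times\mathbb A\cong\mathbb A$.

Conversely, an $\mathbb A$-name for a witness uses only $\kappa$ coordinates. These form a factor equivalent to $\operatorname{Add}(\kappa,1)$. By (a), any $V[G^{N'}]$ with $N'$ containing $N$ therefore has an element $B$ for which $\mathbb A$ forces $\psi(A,B)$. Apply the induction hypothesis. ∎

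### Bookkeeping

Given $\Lambda>\kappa$, increase it so that $\Lambda^\kappa=\Lambda$, and put $\Theta=(2^\Lambda)^+$. For $\lambda\le\Lambda$, the data for an iterand, together with the clubs witnessing the type K hypothesis, are coded by a subset of $\Lambda$. By the chain condition, such a subset appears at a bounded stage, and there are only $\Theta$ nice names for such subsets.

So we may arrange that every instance of types K and U in the final model, with $\kappa<\lambda\le\Lambda$, is forced with at some stage. If desired, we may do the same for type C. Call such an iteration *exhaustive*.

**Lemma 5.7.** *If $\kappa$ is Mahlo after an exhaustive iteration, then (Ref) and (Glue) hold there for $\mathcal X_\lambda$, for every cardinal $\lambda\in(\kappa,\Lambda]$.*

*Proof.* For (Ref), we may assume $S\subseteq\mathcal G_\lambda$. By Lemma 2.1(d), $S$ satisfies the type K hypothesis. So we added a function $h:[\lambda]^{\le\omega}\to\kappa$ such that no member of $S$ is $h$-closed. Hence $S$ is null.

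For (Glue), let $c_X(\mu)=1$ iff $X_\mu\in T_X$, and let $t$ be the corresponding generic function. For each $X$, we have $t(X_\mu)=c_X(\mu)$ at all inaccessible closure points $\mu$ of $t^X$. So $T=\{y\in P_\kappa\lambda:t(y)=1\}$ works. ∎

## 6. Proof of Theorem A

In $L$, let $\mathbb E_\alpha$ be the Easton-support iteration of $\operatorname{Add}(\beta,\beta^+)$ at the inaccessibles $\beta<\alpha$. Let $E$ be $\mathbb E_\kappa$-generic, with restrictions $E_\alpha$, and put $W=L[E]$. Cofinalities and GCH are preserved, so Sections 4 and 5 apply in $W$. For Mahlo $\alpha$, the poset $\mathbb E_\alpha\subseteq V_\alpha$ is $\alpha$-c.c.

The next lemma is standard; compare [Ha].

**Lemma 6.1.** *If $\kappa$ is $\Pi^1_n$-indescribable in $L$, $n\ge1$, then it remains so after forcing with $\operatorname{Add}(\kappa,\kappa^+)$ over $W$.*

*Proof.* For Mahlo $\alpha$ and finite $k$, regard $\mathbb E^k_\alpha=\mathbb E_\alpha*\operatorname{Add}(\alpha,k)$ as a subset of $V_\alpha$. Suppose that $p$ forces $\varphi(\dot A)$, where $\dot A$ names a subset of $\kappa$ and $\varphi=\forall B_1\exists B_2\cdots\psi$ is $\Pi^1_n$.

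A name for a subset of $V_\kappa$ uses only $\kappa$ Cohen coordinates, and these can be combined into one. So we may take $p\in\mathbb E^1_\kappa$ and $\dot A$ an $\mathbb E^1_\kappa$-name. For the same reason, and by the maximum principle, $p\Vdash\varphi(\dot A)$ is equivalent to
$$\forall\dot B_1\,\exists\dot B_2\cdots\ \big(p\Vdash_{\mathbb E^{n+1}_\kappa}\psi\big),$$
where $\dot B_i$ ranges over $\mathbb E^{i+1}_\kappa$-names. This is a $\Pi^1_n$ statement, and the equivalence holds uniformly at Mahlo cardinals.

Reflect this statement to a Mahlo $\alpha$, together with the density of the conditions deciding each statement $\zeta\in\dot A$. Write $p=(p_0,\dot q)$. Extend $p$ by placing $\dot q$ on the first Cohen coordinate at stage $\alpha$, and placing the generic function added on that coordinate on the first coordinate at stage $\kappa$. This condition forces that $\dot A\cap\alpha$ is the interpretation of the reflected name. Later stages add no subsets of $\alpha$. So it forces $V_\alpha\models\varphi(\dot A\cap\alpha)$. ∎

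Now force over $W$ with an exhaustive iteration of types K and U. It is distributive and $\kappa^+$-c.c., so it preserves cofinalities. The $\Pi^1_n$-indescribability of $\kappa$ is a second-order property of $V_\kappa$. By Lemma 6.1 and Proposition 5.6, it holds in the extension whenever it holds in $L$.

Lemma 5.7 and Proposition 3.1 now give Theorem A for $\lambda>\kappa$. The case $\lambda=\kappa$ follows from Lemma 2.1(e). ∎

## 7. Proof of Theorem B

### The lower bound

Suppose that $P_\kappa\lambda$ is 2-stationary. For $B\subseteq\kappa$, put $B^*=\{x:\kappa_x\in B\}$. If $D$ is club, then $D^*$ is cofinal and $d_0(D^*)\subseteq D^*$. So if $B^*$ is 1-stationary, then $B$ contains stationarily many regular cardinals.

The converse also holds. Given a cofinal $T$, build a continuous increasing chain $\langle x_i:i<\kappa\rangle$ with $i\subseteq x_{i+1}\in T$. For all regular $\mu$ in some club, we have $\kappa_{x_\mu}=\mu$ and $x_\mu\in d_0(T)$.

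It follows that $\kappa$ is weakly Mahlo and that every stationary set of regular cardinals below $\kappa$ reflects. So the nonstationary ideal restricted to the regular cardinals is a reflection ideal $I$.

In $L$, close the bounded subsets of $\kappa$ under subsets, diagonal unions, and the rule "add $B$ if $\operatorname{Tr}(B)$ has been added". Since $\operatorname{Tr}^V(B)\subseteq\operatorname{Tr}^L(B)$, induction shows that every set added belongs to $I$. The resulting ideal is therefore proper, and is a reflection ideal in $L$.

### The upper bound

Let $I$ be a reflection ideal on $\kappa$ in $L$. The regular cardinals form a positive set. To see this, suppose the singular ordinals are positive. Given a global square sequence, normality makes $\operatorname{otp}(C_\alpha)$ constant on a positive set of singular ordinals. This set reflects only at regular cardinals, and its trace is positive.

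So $\kappa$ is Mahlo. By restricting $I$, we may assume that it concentrates on inaccessibles. Let $W=L[E]$ be as in Section 6.

**The ideal generated by $I$ is a reflection ideal in $W$.** It is normal by the $\kappa$-c.c. Suppose $p$ forces that $\dot B$ is a positive set of inaccessibles and that $\operatorname{Tr}(\dot B)\subseteq Z$, where $Z\in I$. The set $B_0$ of $\gamma$ for which some $p_\gamma\le p$ forces $\gamma\in\dot B$ is positive.

Choose $\alpha\in\operatorname{Tr}(B_0)\setminus Z$ such that $p_\gamma\in\mathbb E_\alpha$ for all $\gamma\in B_0\cap\alpha$. Then $\alpha$ is Mahlo. By the $\alpha$-c.c., some extension of $p$ forces $\{\gamma<\alpha:p_\gamma\in E_\alpha\}$ to be stationary. The rest of $\mathbb E_\kappa$ is ${<}\alpha$-closed and preserves its stationarity, a contradiction.

Below, "almost all" and "positive" refer to this ideal.

Over $W$, force with an exhaustive iteration $P$ of all three types, whose first iterand has type C with $S_0=\emptyset$. **It suffices to show that $\kappa$ remains Mahlo.** For then, by the type C iterands, every stationary set of inaccessibles below $\kappa$ reflects. Hence $P_\kappa X$ is 2-stationary whenever $|X|=\kappa$. If $T\subseteq P_\kappa\lambda$ is 1-stationary, then by (Ref) so is some $T|X$, and therefore $d_1(T)\ne\emptyset$.

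Fix $p^*\in P$ and a name $\dot D^*$ for a club in $\kappa$. Take a tower $N$ containing both. Take a chain $\langle M_i:i<\kappa\rangle$ as in Proposition 5.6, with $M_0$ containing $N$, $p^*$ and $\dot D^*$. Define $i(p)$ as before.

Fix a bijection between $\bigcup_i M_i$ and $\kappa$. By the $\kappa$-c.c. of $\mathbb E_\kappa$, all inaccessible $\alpha$ in some club have these properties:

- $M_\alpha\cap\kappa=\alpha$ and ${}^{<\alpha}M_\alpha\subseteq M_\alpha$;
- the bijection sends $M_\alpha$ onto $\alpha$;
- the resulting copy of $(M_\alpha,\in,\langle M_i:i<\alpha\rangle)$ belongs to $L[E_\alpha]$.

We consider only such $\alpha$, and identify $M_\alpha$ with its copy. For $\xi\in N\cap M_\alpha$ with $\xi\le\Theta$, put
$$R^\alpha_\xi=P_\xi\cap P^N\cap M_\alpha\in L[E_\alpha].$$
If $\xi$ has type C, let $\dot S^\alpha_\xi$ be the $R^\alpha_\xi$-name consisting of the pairs $(\check\zeta,p)$ with $\zeta<\alpha$ and $p\Vdash_{P_\xi}\zeta\in\dot S_\xi$. Antichains deciding membership in $\dot S_\xi$ lie in $N$, so Lemma 5.3 gives
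$$q\Vdash\zeta\in\dot S_\xi\quad\Longrightarrow\quad q^N\Vdash\zeta\in\dot S_\xi.\tag{4}$$

We prove by induction on $\xi\in N$ of type C that almost all $\alpha$ satisfy the following.

- **(a$_\xi$)** In $L[E_\alpha]$, there is an $R^\alpha_\xi$-name $\dot D^\alpha_\xi$ for a club in $\alpha$ disjoint from $\dot S^\alpha_\xi$.
- **(b$_\xi$)** Every lower bound in $P_\xi$ of an $L[E_\alpha]$-generic filter on $R^\alpha_\xi$ forces $\alpha\notin\dot S_\xi$.

**Claim.** *Let $0<\xi\le\Theta$ belong to $N\cap M_\alpha$. Suppose $\alpha$ satisfies (a$_\eta$) and (b$_\eta$) for all $\eta\in N\cap M_\alpha\cap\xi$ of type C. Then each $p\in R^\alpha_\xi$ belongs to an $L[E_\alpha]$-generic filter $g\in W$ that has a lower bound in $P_\xi$, and such that $W$ is a ${<}\alpha$-closed extension of $L[E_\alpha][g]$.*

*Proof.* We apply Lemma 5.5 to $R^\alpha_\xi$ in $L[E_\alpha]$. Its first hypothesis holds because the closure strategies for $P_\xi\cap P^N$ restrict to $M_\alpha$. The second holds because of the first iterand.

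For the third, let $D_p$ consist of the $q$ such that:

- $q$ lies in all dense open subsets of $P_\xi\cap P^N$ belonging to $M_{i(p)}$;
- for each $\eta\in N\cap M_{i(p)}\cap\xi$ of type C, there is an ordinal in $M_{i(q)}\setminus M_{i(p)}$ that $q{\restriction}\eta$ forces into $\dot D^\alpha_\eta$.

This set is dense: first meet fewer than $\alpha$ dense open sets, and then extend to make $i(q)$ large.

Given a sequence $\langle p_j\rangle$ as in Lemma 5.5, put $M=\bigcup_j M_{i(p_j)}$ and $\tau=M\cap\kappa$. We check (†) of Lemma 5.4, for the iteration $P_\xi$ and the towers $\emptyset\subseteq N$. Suppose that a lower bound of the $p_j{\restriction}\eta$ forces $\tau\in\dot S_\eta$. By (4) and elementarity, there is such a bound in $R^\alpha_\eta$. It also forces $\tau\in\dot D^\alpha_\eta$, contrary to (a$_\eta$).

So the sequence has a lower bound. By Lemma 5.3 and elementarity, it has one in $R^\alpha_\xi$.

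Thus $R^\alpha_\xi$ is equivalent to $\operatorname{Add}(\alpha,1)$, also below $p$. Obtain $g$ from the first Cohen coordinate at stage $\alpha$ of $E$. The remaining forcing is ${<}\alpha$-closed. Finally, apply Lemma 5.4 with $M=M_\alpha$. This time (†) follows from the statements (b$_\eta$). ∎

Both statements are trivial for $\xi=0$. Let $\xi>0$. By normality and the induction hypothesis, the Claim applies to almost all $\alpha$.

*Proof of (a$_\xi$).* Suppose that some $p$ forces $\dot S^\alpha_\xi$ to be stationary. Take $g\ni p$ from the Claim. The interpretation of $\dot S^\alpha_\xi$ by $g$ remains stationary in $W$. A lower bound of $g$ then forces $\alpha\in\operatorname{Tr}(\dot S_\xi)$, contrary to the definition of type C.

*Proof of (b$_\xi$).* Suppose it fails on a positive set $B$. For $\gamma\in B$, choose a lower bound $q_\gamma$ of an $L[E_\gamma]$-generic filter on $R^\gamma_\xi$ such that $q_\gamma\Vdash\gamma\in\dot S_\xi$. By (4), we may take $q_\gamma\in P^N$.

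Choose $\alpha\in\operatorname{Tr}(B)$ satisfying (a$_\xi$), with $q_\gamma\in M_\alpha$ for all $\gamma\in B\cap\alpha$. Since $\alpha$ is Mahlo, $\mathbb E_\alpha$ is $\alpha$-c.c. So for all inaccessible $\gamma$ in some club of $\alpha$, and all $\zeta<\gamma$, the set
$$\{p\in R^\gamma_\xi:\ \exists\zeta'\in(\zeta,\gamma)\ \ p\Vdash_{R^\alpha_\xi}\zeta'\in\dot D^\alpha_\xi\}$$
belongs to $L[E_\gamma]$ and is dense in $R^\gamma_\xi$. Choose such a $\gamma$ in $B$. Then $q_\gamma$ forces $\gamma\in\dot D^\alpha_\xi\cap\dot S^\alpha_\xi$, a contradiction.

This completes the induction. By normality, the Claim applies with $\xi=\Theta$ to some $\alpha$. Take $g\ni p^*$ as in the Claim. A lower bound of $g$ forces the inaccessible $\alpha$ into $\dot D^*$. So $\kappa$ remains Mahlo, and Theorem B follows. ∎

## 8. Proof of Theorem C

Fix a regular $\theta\in[\kappa,\lambda]$. Write $\operatorname{acc}(C)$ for the set of limit points of $C$ below its supremum. Put
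$$\delta_u=\sup(u\cap\theta),\qquad f_0(u)=\{\delta_u,\delta_u+1\}.$$
If $x\in\operatorname{Cl}(f_0)$, then $x\cap\theta$ is $\omega$-closed and $\operatorname{cf}\delta_x\ge\kappa_x$. We use the following observation.

(∗) *If $S\subseteq\operatorname{Cl}(f_0)$, $x\in d_1(S)$, and $C\subseteq\delta_x$ is club, then $\{\delta_y:y\in S\}\cap\operatorname{acc}(C)$ is unbounded in $\delta_x$.*

Indeed, $x\in\operatorname{Cl}(f_0)$. Apply Lemma 2.1(a) in $P_{\kappa_x}x$ to a function $u\mapsto\{\zeta\}$, where $\zeta\in x\cap\theta$ is above a given bound and $C$ meets $(\delta_u,\zeta)$.

**Part 1.** Let $\langle C_\alpha:\alpha<\theta\rangle$ be a coherent sequence of clubs. Put
$$S_\beta=\{y\in\operatorname{Cl}(f_0):\beta\in\operatorname{acc}(C_{\delta_y})\}.$$
Each $y\in\operatorname{Cl}(f_0)$ lies in $S_\beta$ for cofinally many $\beta\in y\cap\theta$. By normality, the set $B$ of $\beta$ for which $S_\beta$ is 1-stationary is unbounded in $\theta$.

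For $\beta<\beta'$ in $B$, choose $x\in d_1(S_\beta)\cap d_1(S_{\beta'})$. By (∗) and coherence, $\beta,\beta'\in\operatorname{acc}(C_{\delta_x})$. So $C_\beta=C_{\beta'}\cap\beta$, and $\bigcup_{\beta\in B}C_\beta$ is a thread. Thus $\square(\theta)$ fails.

If $\lambda>\kappa$, then both $\square(\kappa)$ and $\square_\kappa$ fail. By [JSSS], their joint failure at a regular countably closed $\kappa\ge\aleph_3$ gives an inner model with a proper class of Woodin cardinals.

**Parts 2 and 3.** In part 3, put $\nu=\kappa$. In part 2, assume $\square_\nu$ and $2^\nu=\nu^+$. In both cases $\nu^{<\kappa}=\nu$. We show that $P_\kappa\theta$ is not 2-stationary, where $\theta=\lambda=\nu^+$.

Gray's square with built-in diamond holds at $\nu$. In $L$, this is proved in [ASS]. For singular $\nu$, it follows from $\square_\nu$ and $2^\nu=\nu^+$ by [Sh, Ri]. We need only the following consequence. There are a coherent sequence of clubs $\langle C_\alpha:\alpha<\theta\rangle$ and sets $A_\alpha\subseteq\alpha$ such that:

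- $A_\beta=A_\alpha\cap\beta$ whenever $\beta\in\operatorname{acc}(C_\alpha)$;
- for every $A\subseteq\theta$, stationarily many $\alpha$ of cofinality $\kappa$ satisfy $A_\alpha=A\cap\alpha$.

Fix a bijection $b:P_\kappa\theta\times P_\kappa\theta\to\theta$. Let $S_0$ consist of those $y\in\operatorname{Cl}(f_0)$ such that
$$\forall u\in P_{\kappa_y}y\ \ \exists v\in P_{\kappa_y}y\quad b(u,v)\in A_{\delta_y}.$$
Let $S$ consist of those $y\in S_0$ for which no $y'\in S_0$ has $\delta_{y'}\in\operatorname{acc}(C_{\delta_y})$. By (∗) and coherence, $d_1(S)=\emptyset$.

It remains to show that $S$ is 1-stationary. Given $f$, put
$$A=\{b(u,f(u)):u\in P_\kappa\theta\},\qquad f'(u)=f(u)\cup f_0(u)\cup\{b(u,f(u))\}.$$
Since $\nu^{<\kappa}=\nu$, there is $\alpha>\kappa$ of cofinality $\kappa$ that is closed under $f'$ and satisfies $A_\alpha=A\cap\alpha$. Since $\kappa$ is Mahlo, some $y\in\operatorname{Cl}(f')\cap P_\kappa\alpha$ has $\delta_y\in\operatorname{acc}(C_\alpha)$. This $y$ belongs to $S_0$.

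Now choose $y\in S_0$ with $\delta_y\in\operatorname{acc}(C_\alpha)$ least possible. Then $y\in S$. Since $A_{\delta_y}\subseteq A$, we also have $y\in\operatorname{Cl}(f)$. So $S$ is 1-stationary and does not reflect.

Finally, if $0^\#$ does not exist, Jensen's covering theorem gives $\square_\nu$ and $2^\nu=\nu^+$ at every singular strong limit $\nu$. This completes part 2. ∎
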